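\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Ov}[1]{\overline{#1}}

\title{On the failure of the dilute limit for a cloud of well separated\\ rigid balls in a viscous incompressible fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

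\begin{document}
\maketitle

\begin{abstract}
We show that $N$ identical rigid balls of radius $r$, moving freely in a viscous incompressible fluid in dimension $d=2,3$, may change the flow by an amount of order one although their volume fraction tends to zero and their initial mutual distances are arbitrarily large compared with $r$. The fluid obeys the Stokes system with a fixed smooth force. In unit time, the hydrodynamic interactions gather some of the balls into a layer, which then obstructs the flow permanently. Hence the restrictions on $N$ in the known results on dilute suspensions in motion cannot be replaced by diluteness alone. A version of the result holds for the Navier--Stokes system.
\end{abstract}

\section{Introduction}

We study $N$ rigid balls $B_n(t)=B(h_n(t),r)$ carried by a Newtonian fluid in the torus $\T^d=(\mathbb R/2\pi\Z)^d$, $d=2,3$. The cloud is \emph{dilute} if
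\[
\frac{r}{d_{\min}}\ll1,\qquad d_{\min}=\min_{k\ne l}|h_k-h_l|.
\]
The solid fraction is then small in every ball of radius at least $d_{\min}$. At a fixed instant such a cloud is negligible: it changes the Stokes velocity by $O((r/d_{\min})^{d/2})$ in $W^{1,2}$, whatever the value of $N$. The basic question in the dynamic problem is whether a cloud that is dilute \emph{initially} stays negligible on a fixed time interval. We prove that it need not, see Theorem \ref{T1} below.

\subsection{Fluid--structure interaction problem}

The velocity $u$, extended to the balls by their rigid motions, is continuous across $\partial B_n$ and satisfies
\begin{equation}\label{i1}
-\Delta u+\nabla\Pi=f,\quad \Div u=0\quad\text{outside the balls},\qquad \D u=0\ \text{in }B_n,\qquad \dot h_n=\av{u}_n .
\end{equation}
Here $\D u=\frac12(\nabla u+\nabla^tu)$, and $\av{\cdot}_n$ is the mean over $B_n$. The force and the torque exerted by the stress $2\D u-\Pi\,\mathbb I$ on each ball balance those of $f$. Both $u$ and $f$ have zero mean. We write $f=-\Delta U$, where $U$ is solenoidal; thus $U$ is the flow in the absence of particles. We also consider the system with inertia, in which $\partial_tu+u\cdot\nabla u$ is added to \eqref{i1} and the balls, of unit density, obey Newton's laws.

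\subsection{Dilute limit}

Feireisl, Roy and Zarnescu \cite{FRZ1}, \cite{FRZ2} showed that an arbitrary cloud is negligible if its packing volume is exponentially small in $N$; the second paper covers non--Newtonian fluids. For equal balls, Bravin, Feireisl, Roy and Zarnescu \cite{BFRZ} allowed $N$ to be a small negative power of $r$. These results need no separation. Much larger clouds have been treated, without inertia, when they are separated initially. Following Jabin and Otto \cite{JO}, H\"ofer \cite{H}, H\"ofer and Schubert \cite{HS}, and Duerinckx \cite{Du} derived effective equations, the last two including Einstein's correction of the viscosity, under the hypotheses
\begin{equation}\label{i2}
d_{\min}(0)\gtrsim N^{-1/d},\qquad Nr^d\log N\ll1 .
\end{equation}
No logarithm is needed for the static problem, see \cite{DG}, \cite{GH}. In the dynamic problem it comes from the sums $\sum_l r^d|h_k-h_l|^{-d}$ that control the relative velocities, cf. \cite[Section 2.1]{HS}. H\"ofer, Mecherbet and Schubert \cite{HMS} used these critical sums to show that particle orientations have no mean--field description. To our knowledge, it was not known whether the leading order velocity of an initially dilute cloud can differ from $U$.

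Our example is constructed backwards in time. We start from a layer of balls on the plane $\Sigma=\{x_2=0\}$ and try to disperse it by a shear flow, which by itself leaves $\Sigma$ at rest. The other balls form a lattice of very small volume fraction $\phi$, whose density is modulated near $\Sigma$ on about $\phi^{-2}$ widely separated scales. Each modulation wrinkles $\Sigma$ with slope of order $\phi$ and so stretches it by a factor $1+O(\phi^2)$. Together they stretch it by a prescribed large factor, however small $\phi$ is. The main difficulty is to keep the velocity gradient bounded independently of $\phi$ and of the number of scales. We achieve this by choosing modulations that, to first order, only rotate the fluid along $\Sigma$. Their existence follows from an explicit formula involving a holomorphic function, and from Runge's theorem.

Gaining length by successive corrugations is the idea of Nash \cite{Na}. Iterated laminates were used to produce large gradients in elliptic problems in \cite{AFS}, \cite{MS}. A viscosity depending on the deformation of a particle lattice appears in the formal work of L\'evy and Sanchez--Palencia \cite{LS}.

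The paper is organized as follows. The results are stated in Section \ref{w}. Section \ref{p} introduces an effective system for lattices of balls, and the stretching solution of that system is built in Section \ref{c}. In Section \ref{b} we show that the balls follow this solution. The proofs are completed in Section \ref{a}, and Section \ref{z} comments on their scope.

\section{Weak formulation, main result}\label{w}

\subsection{Weak formulation}

We use the inertialess form of Judakov's definition \cite{Ju}, \cite{FRZ2}. A \emph{weak solution} consists of Lipschitz curves $h_n$ with $|h_k-h_l|\ge2r$ and a solenoidal field $u\in L^\infty_tW^{1,2}_x$ of zero mean such that, for a.a. $t$, we have $\D u=0$ in $B_n$, $\dot h_n=\av u_n$, and
\begin{equation}\label{w1}
2\int\D u:\D\psi=\int f\cdot\psi,\qquad 2\int|\D u|^2\le\int f\cdot u
\end{equation}
for all smooth solenoidal $\psi$ with $\D\psi=0$ near $\bigcup_n\Ov{B_n}$. As long as the balls do not touch, $u$ is determined by the centres and $\av u_n$ depends smoothly on them. The solution is therefore unique up to the first contact.

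A configuration is \emph{symmetric} if it is invariant under the reflection in $\Sigma=\{x_2=0\}$. A solution is symmetric if its configuration is symmetric and $u$ commutes with this reflection.

\subsection{Main result}

Fix smooth functions $\alpha_1,\alpha_2\ge0$ such that $\supp\alpha_1\subset(0,1)$, $\int\alpha_1=1$, $\alpha_2=0$ for $t\le1$ and $\alpha_2=1$ for $t\ge2$. Set
\begin{equation}\label{w2}
U=-\alpha_1(t)U^-+\alpha_2(t)U^+,\quad U^-=\sin x_2\,\e_1,\quad U^+=-\sin x_1\cos x_2\,\e_1+\cos x_1\sin x_2\,\e_2 .
\end{equation}

\begin{Theorem}\label{T1}
Let $d=2,3$ and $f=-\Delta U$. There are constants $c,T_0>0$ with the following property. For every $\Lambda\ge2$ there is $c_\Lambda>0$ such that, for arbitrarily large $N$, one can find a radius $r\ge c_\Lambda N^{-1/d}$ and initial centres with
\begin{equation}\label{w3}
d_{\min}(0)\ge\Lambda r
\end{equation}
for which the following holds.
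\begin{itemize}
\item On $[0,1]$ the balls do not touch, and the configuration at $t=1$ is symmetric.
\item There is a global weak solution that is symmetric for $t\ge1$. Every such solution satisfies
\begin{equation}\label{w4}
\frac1T\int_1^T\|u-U\|^2_{L^2(\T^d)}\,dt\ge c\qquad\text{for all }T\ge T_0 .
\end{equation}
\end{itemize}
\end{Theorem}

\begin{Remark}
The constants $c,T_0$ and the force do not depend on $\Lambda$ or $N$, while \eqref{w3} implies $Nr^d\lesssim\Lambda^{-d}$. Given any positive sequence $c_N\to0$, we thus obtain a sequence of clouds with
\[
Nr^d\to0,\qquad r/d_{\min}(0)\to0,\qquad d_{\min}(0)\ge c_NN^{-1/d},
\]
whose velocities do not converge to $U$.
\end{Remark}

\begin{Remark}
The energy inequality gives $\int f\cdot u\le\int f\cdot U-\|\nabla(u-U)\|_{L^2}^2$. By \eqref{w4}, the mean power of the force drops by a fixed fraction. Einstein's law predicts a relative drop of order $Nr^d$.
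\end{Remark}

With inertia, $U$ is the flow of the pure fluid driven from rest by $F_0=\partial_tU+U\cdot\nabla U-\Delta U$. Weak solutions are then understood as in \cite[Section 2.1]{FRZ2}, on the torus and with all densities equal to one.

\begin{Theorem}\label{T2}
The clouds in Theorem \ref{T1} can be chosen so that the following holds as well. There is a force $F_N$, equal to $F_0$ for $t\ge1$, with
\[
\sup_{t\ge0}\|F_N-F_0\|_{L^2(\T^d)}\le1/\Lambda,
\]
such that $(u,h_n)$ solves on $[0,1]$ the system with inertia driven by $F_N$, and $u(0)=u(1)=0$. Every symmetric weak solution of that system continuing it for $t\ge1$ satisfies \eqref{w4}.
\end{Theorem}

\section{Polarization and the effective system}\label{p}

\subsection{Stokes operator}

For a symmetric matrix field $\tau$, let $w=W\tau$ and $\Pi$ be the solution with zero means of
\[
-\Delta w+\nabla\Pi=\Div\tau,\qquad\Div w=0\quad\text{in }\T^d .
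\]
Then $W\tau=V*\tau$, where $|\nabla^mV(x)|\lesssim|x|^{1-d-m}$. Near the origin, $V$ differs by a smooth function from the whole space kernel $V^0$, which is homogeneous of degree $1-d$. The map $\mathcal T:\tau\mapsto(\nabla w,\Pi)$ is a smooth Fourier multiplier of degree zero, so it is bounded on $L^2$ and for the seminorm $[\,\cdot\,]$ of $C^{1/2}$. For $0<\ell<1$ and $\gamma\in\{\frac14,\frac13\}$ we use the Morrey norm
\[
\|f\|_{\gamma,\ell}=\sup_{x,\ \ell\le\rho\le1}\Big(\frac\rho\ell\Big)^\gamma\Big(\rho^{-d}\int_{B(x,\rho)}|f|^2\Big)^{1/2}.
\]
Splitting $f$ into its parts on a ball and on the dyadic shells around that ball gives the classical bounds (cf. \cite{Pe}), uniform in $\ell$,
\begin{equation}\label{p1}
\|\mathcal Tf\|_{\gamma,\ell}\lesssim\|f\|_{\gamma,\ell},\qquad
\int(\ell+|x-y|)^{1-d}|f(y)|\,dy\lesssim\ell^\gamma\|f\|_{\gamma,\ell}.
\end{equation}

\subsection{Polarization of the balls}

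We use a form of the method of reflections, cf. \cite{H}, \cite{HS}. Let $B$ be the unit ball and
\[
H=\{\D v: v\in W^{1,2}(B),\ \Div v=0\}\subset L^2(B).
\]
Suppose $d_{\min}\ge4r$. Given $\tau_n\in H$, let $\tau$ be equal to $\tau_n((x-h_n)/r)$ in $B_n$ and to zero elsewhere. By Korn's inequality and Bogovskii's operator, there is a solenoidal $v$ supported in the doubled balls, with $\D v=\tau$ in the balls and $\|\nabla v\|_{L^2}\lesssim\|\tau\|_{L^2}$. Since $\|\tau\|_{L^2}^2=-2\int\D W\tau:\D v$, we get
\begin{equation}\label{p2}
\|\tau\|_{L^2}^2\lesssim2\|\D W\tau\|_{L^2}^2=-\int\tau:\D W\tau .
\end{equation}
By the Lax--Milgram lemma, exactly one such $\tau$ makes $u=U+W\tau$ rigid in the balls. This $u$ satisfies \eqref{w1}.

The same argument shows that $\tau\mapsto-\D(V^0*\tau)|_B$ has a bounded positive inverse $R$ on $H$. Write $\av\tau$ for the mean over $B$. By isotropy, $\av{RE}=\kappa E$ for constant symmetric traceless matrices $E$, with some $\kappa>0$.

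Let $w_n$ be the part of $W\tau$ generated by $\tau_n$, and let $w_n^0$ be the same field computed with $V^0$. The particle system becomes
\begin{equation}\label{p3}
\tau_n=R\Big[\D\Big(U+\sum_kw_k-w^0_n\Big)(h_n+r\,\cdot)\Big],\qquad \dot h_n=\Big\langle U+\sum_kw_k\Big\rangle_n .
\end{equation}
Moreover, $|\nabla^mw_n(x)|\lesssim r^d|x-h_n|^{1-d-m}\|\tau_n\|$ for $|x-h_n|\ge2r$, and $|\av{w_n^0}_n|\lesssim r\|\tau_n\|$. The derivatives of $w_n-w_n^0$ on $B_n$ are $O(r^d\|\tau_n\|)$.

\subsection{Effective system}

Fix a radial mollifier $\zeta$, and let $Q=(-\frac12,\frac12)^d$. Let $\phi>0$ be small and $|B|\varrho^d=\phi$. For a matrix $P$ with $\det P>0$, define an operator on $H$ by
\begin{multline}\label{p4}
\mathcal K(P)\tau(x)=\sum_{j\in\Z^d}\Big(1_{j\ne0}\,\varrho^d\int_B\D V^0\big(\varrho(x-x')-P^{-1}j\big)\tau(x')\,dx'\\
-\phi\int_{j+Q}\D(\zeta*V^0)(-P^{-1}\omega)\,d\omega\,\av\tau\Big).
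\end{multline}
For $P$ in a compact set, the $j$-th term and its derivatives in $P$ are $O(\phi(1+|j|)^{-d-1})$. Hence the equation $\tau=R[E+\mathcal K(P)\tau]$ has a unique solution $\tau^*(P,E)$. We put
\begin{equation}\label{p5}
\B(P)E=\phi\det P\,\av{\tau^*(P,E)},\qquad\text{so that}\quad\B(P)=\kappa\phi\det P\,{\rm Id}+\phi^2\B_2(P).
\end{equation}
Here $\B_2$ and its derivatives are bounded uniformly in $\phi$. The \emph{effective system} reads
\begin{equation}\label{p6}
u=U^-+W[\B(\nabla A)\D u],\qquad\partial_tA+u\cdot\nabla A=0,\qquad A(0)=A_0,
\end{equation}
where $A-{\rm id}$ is periodic. We denote its pressure by $\Pi$ and the flow map of $u$ by $X$.

We only need $t\in[0,1]$, $|\nabla A_0-\mathbb I|\le\frac12$ and $|\nabla u|\le M+1$. Then $\nabla A$ stays in a compact set depending on $M$, and we may cut $\B$ off outside a neighbourhood of this set. For small $\phi$, the first equation is uniformly elliptic. Schauder estimates and the usual iteration for the transport equation give a unique smooth solution, which persists as long as $\nabla A$ is bounded in $C^{1/2}$.

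If $d=3$, the symmetry $x_3\mapsto-x_3$ of \eqref{p4} shows that $\B(P'\oplus1)E$ has no $13$ or $23$ entries when $E$ is planar. So \eqref{p6} has solutions independent of $x_3$, with $u_3=0$ and $A_3=x_3$. They solve a planar system of the form \eqref{p6}, with a coefficient of the form \eqref{p5}.

\section{Stretching by corrugation}\label{c}

In this section we work on $\T^2$ and prove the following result. The essential point is that $M$ does not depend on $\phi$.

\begin{Proposition}\label{P1}
For each $\Lambda\ge2$ there is $M$ such that, for all small $\phi$, system \eqref{p6} has a smooth solution on $[0,1]$ with $|\nabla u|\le M$ and the following properties. The map $A_0$ preserves $y_2$, its first component is even in $y_2$, and $|\nabla A_0-\mathbb I|\le\frac12$. There is an open set $\mathcal G\subset\T$ with $|\mathcal G|\ge3\pi/2$ such that
\[
|\partial_1X(t,s,0)|\ge\tfrac12\quad(0\le t\le1),\qquad|\partial_1X(1,s,0)|\ge\Lambda^2\qquad\text{for }s\in\mathcal G .
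\]
\end{Proposition}

We describe the deformation along the axis by three functions $a,\sigma,\vartheta$ of $(t,s)$ that vanish at $t=0$:
\[
F=\nabla X(t,s,0)={\rm Rot}(\vartheta)\begin{pmatrix}e^a&e^a\sigma\\0&e^{-a}\end{pmatrix},\qquad p=e^{-2a},\qquad z=\sigma+ip .
\]
In the rotated frame, the strain $E=\D u(t,X(t,s,0))$ has the entries $E_{11}=\dot a$ and $2E_{12}=b:=\dot\sigma/p$. The spaces $H^1$, $H^2$ below are Sobolev spaces in $t\in(0,1)$.

\subsection{Insertion of a layer}

Take a smooth solution of \eqref{p6} on $[0,1]$ with $|\nabla u|\le M$. Assume that $A_0$ is as in Proposition \ref{P1} and is the identity near the axis. Let $g\in C_c^\infty(\mathbb R\setminus\{0\})$ be real and even, let $\theta>0$ satisfy $\theta\|g\|_{C^1}\le\frac18$, and let $\chi\in C^\infty(\T;[0,1])$. For large integers $1/\ell$, set
\begin{equation}\label{c1}
A_0^\ell(y)=A_0(y)+\theta\ell\,\chi(y_1)g(y_2/\ell)\sin(y_1/\ell)\,\e_1 .
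\end{equation}
This datum again has the properties required of $A_0$. Define
\[
\eta=\frac{\kappa\theta\phi}2,\qquad G(z)=i\int_0^\infty g(y)e^{izy}\,dy,\qquad\mathcal N(z)=\begin{pmatrix}-z&-z^2\\1&z\end{pmatrix}.
\]
Constants $C$, and those in $O(\cdot)$, depend only on $M,g,\theta$. Constants $C_*$ may depend on everything except $\ell$, and $o(1)$ refers to $\ell\to0$.

\begin{Lemma}\label{L1}
Let $\phi\le\phi_0(M,g,\theta)$. For all small $\ell$, the solution with datum \eqref{c1} exists on $[0,1]$, and $w=u^\ell-u$ has the following properties.
\begin{itemize}
\item[(i)] $|\nabla w|\le C\phi$. Moreover $w\to0$ uniformly, and $(\nabla w,\Pi^\ell-\Pi)\to0$ in $L^\infty_tL^4_x$.
\item[(ii)] $\nabla w\to0$ uniformly outside any neighbourhood of $\{(t,X(t,s,0)):s\in\supp\chi\}$.
\item[(iii)] Uniformly in those $s$ for which $\chi(s)=1$ and $\|F(\cdot,s)\|_{H^2}\le M$, we have in $H^1$
\begin{align*}
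\nabla u^\ell(t,X^\ell(t,s,0))&=\nabla u(t,X(t,s,0))+\eta\cos(s/\ell)\,F\,\partial_t\Re\big(G(z)\mathcal N(z)\big)F^{-1}+O(\eta^2),\\
\Pi^\ell(t,X^\ell(t,s,0))&=\Pi(t,X(t,s,0))+2\eta\cos(s/\ell)\Re\big(\dot zG(z)\big)+O(\eta^2).
\end{align*}
\end{itemize}
\end{Lemma}

\begin{proof}
Put $|f|_\gamma=\|f\|_{\gamma,\ell}+\ell^{1/2}[f]$ and $D_t=\partial_t+u^\ell\cdot\nabla$. We use three facts.

(a) The norm $|\cdot|_\gamma$ controls the supremum. The operator $\mathcal T$ and composition with volume preserving bi--Lipschitz maps are bounded for it. Multiplication by $m$ has norm $\lesssim\|m\|_\infty+\ell^{1/2}[m]$, which is $\|m\|_\infty+o(1)$ if $m$ is a fixed smooth function.

(b) If $\|f\|_\infty\le C_*\ell^{1/3}$ and $[f]\le C_*$, then $|f|_{1/4}=o(1)$. By \eqref{p1}, this applies to $w$ when $|\nabla w|_{1/3}\le C_*$. It also applies to the commutator $(\mathcal Tm-m\mathcal T)f$ when $m$ is a fixed smooth function and $|f|_{1/3}\le C_*$, because its kernel is of order $|x-y|^{-1}$. Likewise, \eqref{p1} gives $|w|_\gamma\le C|\nabla w|_\gamma$.

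(c) If $\nabla u^\ell$ is a multiplier of norm at most $C$, then $|D_t\mathcal T\tau-\mathcal TD_t\tau|_\gamma\le C|\tau|_\gamma$. Indeed, let $\mathcal T\tau=(\nabla v,\Pi')$ and $S=\nabla v-\Pi'\mathbb I+\tau$. Then $\Div S=0$, and so
\[
\Div(D_tS-S\nabla^tu^\ell)=0,\qquad D_t\nabla v=\nabla D_tv-\nabla v\nabla u^\ell,\qquad\Div D_tv={\rm tr}(\nabla v\nabla u^\ell).
\]
This is a Stokes system for $(D_tv,D_t\Pi')$, with source $D_t\tau$ and additional data of norm at most $C|\tau|_\gamma$.

\emph{Step 1: existence.} Write $Z=A^\ell-A$, $\B^\ell=\B(\nabla A^\ell)$ and $\B=\B(\nabla A)$. Then
\begin{align}
(\nabla w,\Pi^\ell-\Pi)&=\mathcal T\big[\B^\ell\D w+(\B^\ell-\B)\D u\big],\label{c2}\\
D_t\nabla Z&=-\nabla Z\nabla u^\ell-\nabla A\nabla w-(w\cdot\nabla)\nabla A,\qquad|\nabla Z(0)|_\gamma\le C.\label{c3}
\end{align}
Assume for the moment that $|\nabla Z|_{1/4}\le C_1$ and $|\nabla u^\ell|\le M+1$. If $\phi$ is small in terms of $C_1$, then \eqref{c2} gives
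\[
|\nabla w|_\gamma+|\Pi^\ell-\Pi|_\gamma\le C(1+C_1)\phi\,|\nabla Z|_\gamma\le|\nabla Z|_\gamma .
\]
Integrate \eqref{c3} along the flow. For $\gamma=\frac13$, Gronwall's lemma yields $|\nabla Z|_{1/3}\le C_*$. By (b), the last term of \eqref{c3} is then $o(1)$ for $\gamma=\frac14$. A second application of Gronwall's lemma gives $|\nabla Z|_{1/4}\le C$, with $C$ independent of $C_1$. The choice $C_1=2C$ improves both assumptions if $\phi$ is small. This proves existence and (i).

\emph{Step 2: localization.} Let $m$ be smooth, transported by $u$, and zero near $\supp\chi\times\{0\}$ at $t=0$. Then $m\nabla Z(0)=0$ for small $\ell$, and $D_tm=w\cdot\nabla m$. Multiply \eqref{c2} and \eqref{c3} by $m$. By (b), we get $|m\nabla w|_{1/4}\le|m\nabla Z|_{1/4}+o(1)$, and then $|m\nabla Z|_{1/4}=o(1)$ by Gronwall's lemma. This proves (ii).

\emph{Step 3: remainder.} By \eqref{p5}, the right side of \eqref{c2} equals
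\[
\kappa\phi\,\mathcal T\big[(\det\nabla A^\ell-\det\nabla A)\D u\big]+\mathcal R,\qquad\mathcal R=\mathcal T\big[\B^\ell\D w+\phi^2(\B_2^\ell-\B_2)\D u\big].
\]
Step 1 gives $|\mathcal R|_{1/4}\le C\phi^2$. Next apply $D_t$ to \eqref{c2}, using (c), \eqref{c3} and $D_t\nabla A^\ell=-\nabla A^\ell\nabla u^\ell$. The only factor not controlled by $M$ is the fixed smooth field $E'=(\partial_t+u\cdot\nabla)\D u$. Thus $f=D_t\nabla w$ satisfies
\[
f=\nabla W\big[\B^\ell\,{\rm sym}f+(\B^\ell-\B)E'\big]+f_0,\qquad|f_0|_{1/4}\le C\phi .
\]
Solve this equation by a Neumann series. By (b), the entries of $E'$ can be pulled out of the series at the cost of $o(1)$. Hence $f=\sum E'_{ij}f^{ij}+f'$ with $|f^{ij}|_{1/4}+|f'|_{1/4}\le C\phi$. Inserting this in $D_t\mathcal R$ and pulling out $E'$ once more, we obtain the pointwise bound
\[
|D_t\mathcal R|\le C\phi^2(1+|E'|)+o(1).
\]
Along the trajectories in (iii), $E'$ is bounded by $C$ in $L^2(0,1)$. So $\mathcal R=O(\eta^2)$ in $H^1$ along them.

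\emph{Step 4: main term.} The determinants are transported, and $|X^\ell-X|\le C_*\ell^{1/3}$. By (b), up to a term that is $o(1)$ in $|\cdot|_{1/4}$ together with its derivative $D_t$, the field $\kappa\phi(\det\nabla A^\ell-\det\nabla A)\D u$ equals
\[
2\eta\,\chi(y_1)g(y_2/\ell)\cos(y_1/\ell)\,\D u(t,x),\qquad x=X^\ell(t,y).
\]
Let $y^0=(s,0)$. At $X^\ell(t,y^0)$, the operator $\mathcal T$ applied to this field is an absolutely convergent integral over the layer $y_2\in\ell\supp g$. The integral of $|y-y^0|^{-2}$ over the layer is at most $C$, and the part $|y-y^0|>\sqrt\ell$ contributes $o(1)$. On the remaining part, (i) gives
\[
X^\ell(t,y)-X^\ell(t,y^0)=F(t,s)(y-y^0)+O(\phi|y-y^0|)\quad\text{in }C^1([0,1]).
\]
With an error $O(\eta^2)$ in $H^1$, we may therefore replace $X^\ell$ by this affine map, $\D u$ by $E$, $\chi$ by $1$, and $\T^2$ by $\mathbb R^2$. After rescaling, it remains to evaluate $\mathcal T[2\eta E\,g(y_2)\cos y_1]$ in the plane, where $x=Fy$, at $y=(s/\ell,0)$.

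\emph{Step 5: computation.} Write $g(y_2)\cos y_1=\int\hat g(\nu)\cos(y_1+\nu y_2)\,d\nu$, where $\hat g$ is real and even. In the rotated frame, the mode $\nu$ has the wave vector $k=e^a(p,\nu-\sigma)$, and $|k|^2=|\nu-z|^2/p$. Let $J$ be the rotation by $\pi/2$ and $n=k/|k|$. The response to $2E\cos(k\cdot x)$ is
\[
\nabla v=-2(Jn\cdot En)\,Jn\otimes n\,\cos(k\cdot x),\qquad\Pi'=2(n\cdot En)\cos(k\cdot x).
\]
Substituting $\dot a=-\dot p/(2p)$ and $b=\dot\sigma/p$, we find
\[
-\frac{2\,Jn\cdot En}{|k|^2}=\Re\frac{\dot z}{(\nu-z)^2}=\partial_t\Re\frac1{\nu-z},\qquad2\,n\cdot En=\frac{\dot p}p+2\Re\frac{\dot z}{\nu-z},
\]
and $F^{-1}(Jk\otimes k)F=\mathcal N(\nu)$. Finally, $\int\hat g(\nu)(\nu-z)^{-1}d\nu=G(z)$. All moments of $\hat g$ vanish, since $g=0$ near the origin. Hence $\int\hat g(\nu)\mathcal N(\nu)(\nu-z)^{-1}d\nu=G(z)\mathcal N(z)$, and (iii) follows.
\end{proof}

\subsection{Increments along the axis}

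Consider a measurable set of points $s$ as in (iii), and write $a'=a^\ell-a$, $\sigma'=\sigma^\ell-\sigma$, and so on. Integrating $\dot F^\ell=\nabla u^\ell F^\ell$ gives, in $H^2$,
\[
F^\ell=F\Big(\mathbb I+\eta\cos(s/\ell)\Re\big(G(z)\mathcal N(z)-G(i)\mathcal N(i)\big)\Big)+O(\eta^2).
\]
Note that $G(i)=iv_0$ with $v_0$ real. In the rotated frame,
\[
F\mathcal N(z)F^{-1}=p\begin{pmatrix}-i&1\\1&i\end{pmatrix},\qquad F\Re\big(i\mathcal N(i)\big)F^{-1}=\begin{pmatrix}1&-2\sigma/p\\0&-1\end{pmatrix}.
\]
Consequently $(a',\sigma',\vartheta')=\eta\cos(s/\ell)(a_1,\sigma_1,\vartheta_1)+O(\eta^2)$ in $H^2$, where
\begin{equation}\label{c4}
a_1=p\Im G(z)-v_0,\qquad\sigma_1=2p^2\Re G(z)+2v_0\sigma,\qquad\vartheta_1=p\Re G(z).
\end{equation}
The shear stress $b$ and the normal stress $\mathfrak n=-2\dot a-\Pi$ have similar expansions in $H^1$, with the coefficients
\[
b_1=\dot\sigma_1/p+2a_1b,\qquad\mathfrak n_1=-2\dot a_1-2\Re(\dot zG(z)).
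\]
We need the means of the increments to second order. They are determined by two conservation laws. A bar denotes the weak limit, in $L^2$ with respect to $s$, along a subsequence $\ell\to0$.

\begin{Lemma}\label{L2}
We have $(\Ov{a'},\Ov{\sigma'},\Ov{\vartheta'})=\eta^2(\Gamma_a,\Gamma_\sigma,\Gamma_\vartheta)+O(\eta^3)$ in $H^2$ for a.a. $s$, where $\Gamma_\sigma(0)=0$ and
\begin{equation}\label{c5}
\Gamma_a=\frac{\vartheta_1^2-a_1^2}4,\qquad\Gamma_\vartheta=-\frac{a_1\vartheta_1}2,\qquad\dot\Gamma_\sigma=\frac{p\,\mathfrak n_1\vartheta_1-3p\,a_1b_1+\dot\sigma(3a_1^2-\vartheta_1^2)}2 .
\end{equation}
\end{Lemma}

\begin{proof}
Since $X^\ell\to X$ uniformly, the tangent $F^\ell\e_1$ converges weakly to $F\e_1$. In complex notation,
\begin{equation}\label{c6}
\Ov{e^{a'+i\vartheta'}}=1 .
\end{equation}
Expanding to second order and using $\Ov{\cos^2(s/\ell)}=\frac12$ gives $\Gamma_a$ and $\Gamma_\vartheta$.

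Let $S=2\D u+\B\D u-\Pi\mathbb I$. The field $S^\ell-S$ is divergence free and tends to zero in $L^4$. Up to its mean, it has a stream function tending to zero in $W^{1,4}$, hence uniformly. Its flux through any arc of the material curve thus tends to zero. So the traction $S^\ell(X^\ell)JF^\ell\e_1$ converges weakly to $S(X)JF\e_1$.

On the curve we have $\nabla A^\ell=(F^\ell)^{-1}$. The part of the traction containing $\B$ is therefore a function of $(F^\ell,\dot F^\ell)$ with derivatives $O(\phi)$. As $\Ov{F^\ell}-F=O(\eta^2)$ in $H^2$, the mean increment of this part is $O(\eta^3)$ in $H^1$. The other part is $e^{a+i\vartheta}(b+i\mathfrak n)$. Subtracting $(b+i\mathfrak n)$ times \eqref{c6}, we get
\[
\Ov{e^{a'+i\vartheta'}(b'+i\mathfrak n')}=O(\eta^3),\qquad\text{whence}\quad\Ov{b'}=\tfrac12\eta^2(\mathfrak n_1\vartheta_1-a_1b_1)+O(\eta^3).
\]
The formula for $\dot\Gamma_\sigma$ follows by expanding $\dot\sigma^\ell=pe^{-2a'}(b+b')$.
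\end{proof}

\subsection{Choice of the profile}

Suppose that $G(z)=(-\sigma+ip)/p^2$ along the path $t\mapsto z$. Then $v_0=1$, $a_1=\sigma_1=0$ and $\vartheta_1=-\sigma/p$, so the layer only rotates the fluid to first order. Formulas \eqref{c5} become the right sides of
\begin{equation}\label{c7}
\partial_\xi a=\tfrac14\sigma^2e^{4a},\qquad\partial_\xi\dot\sigma=-\tfrac32\sigma^2e^{4a}\dot\sigma+2\sigma\dot a .
\end{equation}
We solve \eqref{c7} for $t\in[-1,1]$, starting from $a=0$, $\sigma=t$ at $\xi=0$, and keeping $a=\sigma=0$ at $t=0$.

\begin{Lemma}\label{L3}
The solution $(a_*,\sigma_*)$ exists up to a value $\xi_*$ with $a_*(\xi_*,1)=2\log\Lambda+1$, and $a_*\ge0$. There are $\rho_0,C_0>0$, depending only on $\Lambda$, with the following property. For each $\delta\in(0,1)$, one can assign to every $\xi\in[0,\xi_*]$ a profile $g$, taken from a finite set, such that in $H^2$
\begin{equation}\label{c8}
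\|(a_1,\sigma_1,\delta\vartheta_1)\|+\|(\Gamma_a-\partial_\xi a_*,\Gamma_\sigma-\partial_\xi\sigma_*,\delta\Gamma_\vartheta)\|\le C_0(\delta+\|\Theta\|)
\end{equation}
whenever $\Theta=(a-a_*(\xi),\sigma-\sigma_*(\xi),\delta\vartheta)$ satisfies $\|\Theta\|\le2\rho_0$.
\end{Lemma}

\begin{proof}
Together with $\partial_\xi\dot a=\frac12\sigma e^{4a}\dot\sigma+\sigma^2e^{4a}\dot a$, the second equation of \eqref{c7} is an ODE for $(\dot a,\dot\sigma)$ in $C([-1,1])^2$. Its solution has $a$ even and $\sigma$ odd in $t$. As long as $\dot\sigma>0$, we have $\dot a\ge0$ on $[0,1]$, and
\[
\partial_\xi(e^{6a}\dot\sigma)=2e^{6a}\sigma\dot a\ge0 .
\]
So $\dot\sigma\ge e^{-6a}$ persists. At $t=1$ we obtain $\partial_\xi a\ge\frac14e^{-8a}$ and $\partial_\xi\sigma\le2a\sigma$. While $a(\xi,1)$ is bounded, $(\dot a,\dot\sigma)$ therefore solves a linear system with bounded coefficients and cannot blow up. Hence $a(\xi,1)$ reaches any prescribed level.

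The same ODE can be solved for bounded holomorphic functions on the $\rho$-neighbourhood of $[-1,1]$ in $\mathbb C$. As long as $|a|,|\sigma|$ exceed their real maxima by at most one there, $|\dot a|,|\dot\sigma|$ are bounded independently of $\rho$. The excess is then $O(\rho)$. For small $\rho$, the solution is thus holomorphic up to $\xi_*$.

Since $\dot\sigma_*>0$, the map $t\mapsto z_*=\sigma_*+ip_*$ is biholomorphic near $[-1,1]$. The formula
\[
G_\xi(z_*(t))=\frac{-\sigma_*(t)+ip_*(t)}{p_*(t)^2}
\]
defines a holomorphic function on a tubular neighbourhood of the arc $z_*([-1,1])$. The width of the tube and the bound on $G_\xi$ are uniform in $\xi$, and $G_\xi$ is continuous in $\xi$. By parity, $G_\xi(-\bar z)=-\Ov{G_\xi(z)}$.

By Runge's theorem, $G_\xi$ is a uniform limit of polynomials on a thinner closed tube. Every polynomial is a locally uniform limit of functions $i\int_0^\infty g(y)e^{izy}dy$ with complex $g\in C_c^\infty(0,\infty)$: take combinations of derivatives of an approximate identity. By the symmetry of $G_\xi$, we may replace $g$ by its real part, which we then extend evenly. We obtain $|G-G_\xi|\le\delta$ on the tube, and finitely many $g$ suffice by compactness.

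By Cauchy's estimates, the quantities \eqref{c4} and \eqref{c5} are bounded and Lipschitz functions of $(a,\sigma)\in H^2$ near $(a_*,\sigma_*)$ and of $G$ near $G_\xi$. The constants do not depend on $\delta$. This proves \eqref{c8}.
\end{proof}

\subsection{Iteration: proof of Proposition \ref{P1}}

Below, $C_0$ denotes constants depending only on $\Lambda$. We decrease $\rho_0$ so that $\|\Theta\|\le2\rho_0$ implies $|a-a_*|\le\frac14$. The number $\delta$ will be fixed in terms of $C_0$ and $\rho_0$. It determines the profiles, and then $\theta$. Let $M_0\ge2$ bound $\sup_t|\dot FF^{-1}|$ and $\|F\|_{H^2}$ for all paths with $\|\Theta\|\le2\rho_0$ and all $\xi$. Put $M=M_0+2$. Only now do we take $\phi$ small, and we set $K=\lfloor\xi_*/\eta^2\rfloor$.

Start from $A_0={\rm id}$. The solution is a parallel flow. Its shear $\sigma(t,x_2)$ solves the ODE $(1+\beta(\sigma))\dot\sigma=\cos x_2+c(t)$, where $\beta=O(\phi)$ is smooth and $c(t)$ keeps the mean of $\sigma$ zero. It exists on $[0,1]$, with $|\nabla u|\le2$ and $\Theta=O(\phi)$ for $\xi=0$.

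Given the $k$-th solution, let $\Theta_k(s)$ be its deviation $\Theta$ for $\xi=k\eta^2$. Define the compact sets
\[
\mathcal G_k=\{s\in\mathcal G_{k-1}:\|\Theta_k(s)\|\le\rho_0\},\qquad\mathcal G_{-1}=\T .
\]
Choose $\chi$ equal to one on $\mathcal G_k$ and supported in $\{\|\Theta_k\|<2\rho_0\}$. Insert the layer \eqref{c1} with the profile assigned to $k\eta^2$. By Lemma \ref{L1}(i),(ii),
\[
\sup|\nabla u_{k+1}|\le\max\{\sup|\nabla u_k|,\,M_0+C\phi\}+o(1).
\]
Taking $\ell$ small at each step, we keep $|\nabla u_k|\le M_0+1+k/K\le M$.

Let $\tilde\Theta_k(s)$ be the sequence $\Theta_k(s)$ frozen at the first index $j$ with $s\notin\mathcal G_j$. Put $I_k=\int_\T\|\tilde\Theta_k\|^2ds$. Then
\[
I_{k+1}-I_k=\int_{\mathcal G_k}\Big(2(\Theta_k,\Theta_{k+1}-\Theta_k)_{H^2}+\|\Theta_{k+1}-\Theta_k\|^2\Big)ds .
\]
Use Lemma \ref{L2} in the first term, \eqref{c4} in the second, and \eqref{c8} in both. For a suitable small $\ell$, we get
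\[
I_{k+1}-I_k\le C_0\eta^2(\delta^2+I_k)+C\eta^3 .
\]
Therefore $I_K\le C_0\delta^2+C\eta$. We fix $\delta$ so that $C_0\delta^2\le\pi\rho_0^2/4$. For small $\phi$, Chebyshev's inequality gives $|\T\setminus\mathcal G_K|\le\pi/2$. The $K$-th solution and the set $\mathcal G=\{\|\Theta_K\|<2\rho_0\}$ have the required properties, because $|\partial_1X|=e^a$. \qed

\section{Passage to rigid balls}\label{b}

Fix $\Lambda$ and the solution $(A,u)$ of Proposition \ref{P1}, extended trivially in $x_3$ if $d=3$. Let $2\pi/\eps$ be a large integer, and define $r$ by $|B|r^d=\phi\eps^d$. In this section, constants $C$ and $c$ depend only on $M$. Constants $C_*$ may depend on everything except $\eps$, and $o(1)$ refers to $\eps\to0$.

\begin{Proposition}\label{P2}
There is $c_0=c_0(d)>0$ such that, if $\phi$ and then $\eps$ are small enough, there is a symmetric configuration $(y_n)$ of $N\approx\eps^{-d}$ balls with the following properties. The balls centred on $\Sigma$ cover a subset of $\Sigma$ of measure at least $c_0$. The solution of \eqref{p3} with $U=U^-$ and $h_n(0)=y_n$ satisfies
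\[
d_{\min}(t)\ge4r\quad(0\le t\le1),\qquad d_{\min}(1)\ge\Lambda r,
\]
as well as $\|\tau_n\|+|\dot h_n|\le C$ and $|\dot h_k-\dot h_l|\le C|h_k-h_l|$.
\end{Proposition}

\subsection{The configuration}

The \emph{lattice} balls are centred at $y_j=A_0^{-1}(\omega_j)$, where $\omega_j=\eps(j+(\frac12,\dots,\frac12))$ and $j$ is an integer vector modulo $2\pi/\eps$. They form a symmetric set at distance at least $\eps/2$ from $\Sigma$.

The \emph{sheet} balls are centred on $\Sigma$. Take a continuous $\chi$ with $0\le\chi\le1$ and $\int\chi\ge\pi$, supported in $\mathcal G\cap(0,2\pi)$. Let $L$ be a large absolute constant. For $k\ge1$, let $s_k$ be the least solution, if there is one, of
\[
\int_0^{s_k}\chi=kLr^{d-1}\eps^{2-d}.
\]
The centres are $(s_k,0)$ if $d=2$, and $(s_k,0,(\sqrt2\,k+m)\eps)$, $m\in\Z$, if $d=3$. Their number is of order $r^{1-d}/L$, which gives $c_0$.

Put $h_n^0=X(t,y_n)$. Let $\eps\to0$ along a sequence for which $t$ and a sheet centre $y_k$ converge. The rescaled sheet $\{(h_l^0-h_k^0)/r\}_l$ then converges locally to a lattice contained in a hyperplane. Its rank is $d-1$ if $\chi>0$ at the limit point, and $d-2$ otherwise. With $\lambda=|\partial_1X|$ at that point, its minimal distance is at least $\min\{\sqrt{\lambda L/2},\eps/r\}$. For $d=3$ this follows from $|j|\,|\sqrt2\,j-m|\ge\frac14$ for $j\ne0$.

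Since $X$ is bi--Lipschitz, we conclude that for small $\phi$ and $\eps$ the sheet satisfies
\begin{equation}\label{b1}
|h_k^0-h_l^0|\ge\tfrac13\sqrt L\,r,\qquad|h_k^0(1)-h_l^0(1)|\ge\tfrac12\Lambda\sqrt L\,r,\qquad\sum_{l\ne k}\frac{r^d}{|h_k^0-h_l^0|^d}\lesssim L^{-d/2}.
\end{equation}
The last constant is absolute, because the terms with $|y_k-y_l|\ge\rho r$ sum to at most $C/\rho$. We fix $L\ge24^2$ so large that the sheet--sheet interaction in \eqref{p3} has norm at most $\frac12$ for $\max_k\|\tau_k\|$, even if all distances are halved.

Set
\[
q_n=h_n-h_n^0,\qquad\mathcal D=\max_{k\ne l}\frac{|q_k-q_l|}{|y_k-y_l|},\qquad\beta_\gamma=\eps^{-\gamma}\big(\eps^{1/2}+\max_n|q_n|\big).
\]
For a lattice index $j$, let $\eps m_j$ be the largest difference of $q$ between adjacent nodes among the $3^d$ nodes around $j$. Let $e_j=\|\tau_j-\tau^*_j\|$, where $\tau_j^*=\tau^*(\nabla A,\D u)(t,h_j^0)$. We identify sequences with functions that are constant on the cells $Q_j=\omega_j+\eps Q$, and write $\|\cdot\|_\gamma=\|\cdot\|_{\gamma,\eps}$. This norm is translation invariant and controls the maximum.

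We work on the maximal time interval on which
\begin{equation}\label{b2}
\mathcal D\le\mathcal D_0,\qquad\|m\|_{1/4}\le1,\qquad\max|q_n|\le\eps^{3/10}.
\end{equation}
Here $\mathcal D_0=\mathcal D_0(M)$ is so small that $|h_k-h_l|\ge\frac12|h_k^0-h_l^0|$. We also require that the map
\[
Y=A(t)^{-1}+(\text{multilinear interpolant of the values }q_j\text{ at }\omega_j)
\]
is a bi--Lipschitz homeomorphism of the torus. Note that $Y(\omega_j)=h_j$ and $\beta_{1/4}=o(1)$. Let $w^L$ and $w^S$ be the sums of the $w_n$ over the lattice and over the sheet.

\subsection{The field of the lattice}

\emph{Long range part.} Spread the polarizations over the deformed cells, by setting $\tau^c(Y(\omega))=\phi\av{\tau_j}/\det\nabla Y(\omega)$ for $\omega\in Q_j$. With $\zeta_\eps=\eps^{-d}\zeta(\cdot/\eps)$, put
\[
v=\zeta_\eps*W\tau^c=\sum_j\phi\int_{Q_j}(\zeta_\eps*V)(\cdot-Y(\omega))\,d\omega\,\av{\tau_j}.
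\]
By \eqref{p5}, on $Y(Q_j)$ we have
\[
|\tau^c-\B(\nabla A)\D u|\le C\phi(e_j+m_j)+C_*(\eps+\max|q_n|).
\]
Hence \eqref{p1} and \eqref{p6} imply
\begin{equation}\label{b3}
\Big\|\sup_{B(h_j,C\eps)}|\nabla(U^-+v-u)|\Big\|_\gamma+\eps^{-\gamma}\|U^-+v-u\|_\infty\le C\phi(\|e\|_\gamma+\|m\|_\gamma)+C_*\beta_\gamma .
\end{equation}

\emph{Short range part.} For adjacent nodes $i,i'$, decompose according to the contribution of each $\tau_j$:
\begin{align*}
\D(w^L-w_i^0)(h_i+r\,\cdot)-\D v(h_i)&=\sum_j\mathcal K_{ij}\tau_j,\\
\eps^{-1}\Big[\big(\av{w^L}_{i'}-v(h_{i'})\big)-\big(\av{w^L}_i-v(h_i)\big)\Big]&=\sum_j\mathcal V_{ij}\tau_j .
\end{align*}
The ball $B_j$ and the cell $Y(Q_j)$ carry the same total polarization, so one derivative of the kernel is gained. Including the self--interaction terms, we find
\begin{equation}\label{b4}
\|\mathcal K_{ij}\|\le C\phi(1+|i-j|)^{-d-1},\qquad\|\mathcal V_{ij}\|\le C\phi^{1/d}(1+|i-j|)^{-d-1}.
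\end{equation}
These operators depend on $h_j-h_i$, on $h_{i'}-h_i$, and on $Y-h_j$ restricted to $Q_j$. Suppose the first is changed by at most $\rho\eps|i-j|$ and the other two by at most $\rho\eps$. By the kernel estimates, the operators then change by at most $C\rho$ times the bounds \eqref{b4}.

We compare them with the corresponding operators for the affine lattice in $\mathbb R^d$ with $P=\nabla A(t,h_i^0)$. For that lattice, the sum of the $\mathcal K_{ij}$ is exactly \eqref{p4}. The sum of the $\mathcal V_{ij}$ is zero: by translation invariance it telescopes, and the boundary terms at distance $\rho$ are $O(\rho^{d-1}\rho^{-d})$.

The nodes with $|i-j|>\eps^{-1/2}$ and the difference $V-V^0$ contribute at most $C_*\eps^{1/2}$ to the comparison. For the other nodes, $\|\tau_j-\tau_i^*\|\le e_j+C_*\eps^{1/2}$. For them we may also take for $\rho$ the sum of $C_*\eps^{1/2}$, of $C(m_i+m_j)$, and of $C$ times the average of $m$ along a lattice path from $i$ to $j$. We choose the shape of this path to depend only on $j-i$. As the bounds \eqref{b4} are summable, Minkowski's inequality gives
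\begin{equation}\label{b5}
\begin{aligned}
\Big\|\sum_j\mathcal K_{ij}\tau_j-\mathcal K(P)\tau_i^*\Big\|_\gamma&\le C\phi(\|e\|_\gamma+\|m\|_\gamma)+C_*\beta_\gamma,\\
\Big\|\sum_j\mathcal V_{ij}\tau_j\Big\|_\gamma&\le C\phi^{1/d}(\|e\|_\gamma+\|m\|_\gamma)+C_*\beta_\gamma .
\end{aligned}
\end{equation}

\subsection{Stability of the lattice}

Let $\mu$ be the maximum of $\|\tau_k\|$ over the sheet. Summing over the sheet, we get for adjacent lattice balls
\[
\sup_{B_i}|\nabla w^S|+\eps^{-1}\big|\av{w^S}_{i'}-\av{w^S}_i\big|\le\frac{C\mu r}{\eps+{\rm dist}(y_i,\Sigma)} .
\]
Since $\gamma<\frac12$, the right side has norm at most $C\mu\phi^{1/d}$. Subtract the equation for $\tau_i^*$ from \eqref{p3}, use \eqref{b3} and \eqref{b5}, and absorb the term $C\phi\|e\|_\gamma$. This yields
\begin{equation}\label{b6}
\|e\|_\gamma\le C\phi\|m\|_\gamma+C\phi^{1/d}\mu+C_*\beta_\gamma .
\end{equation}
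At points at distance at least $c\eps$ from the lattice centres, the argument for \eqref{b4}, together with \eqref{b3}, gives
\begin{equation}\label{b7}
|\nabla(U^-+w^L-u)|\le C\phi(1+\|e\|_{1/4})+o(1).
\end{equation}
This applies on the sheet balls. By the choice of $L$, we get $\mu\le C+C\phi\|e\|_{1/4}+\mu/2$. With \eqref{b6}, this shows that $\mu+\|e\|_{1/4}\le C$. In particular, all $\tau_n$ are bounded by $C$.

For any two balls,
\begin{equation}\label{b8}
|u(h_k)-u(h_l)-u(h_k^0)+u(h_l^0)|\le M|q_k-q_l|+C_*\max|q_n|\,|y_k-y_l| .
\end{equation}
Summing the kernels directly, we also have $|\av{w^L-v}_n|+|\av{w^S}_n|\le C\eps|\log\eps|$. The second equation in \eqref{p3} and the bounds \eqref{b3}--\eqref{b8} now give
\begin{align*}
\|m(t)\|_\gamma&\le\int_0^t\big(C\|m\|_\gamma+C\phi^{1/d}+C_*\beta_\gamma\big),\\
\beta_\gamma(t)&\le\eps^{1/2-\gamma}+C_*\int_0^t\big(1+\|m\|_\gamma+\beta_\gamma\big).
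\end{align*}
For $\gamma=\frac13$, Gronwall's lemma yields $\max|q_n|\le C_*\eps^{1/3}$. For $\gamma=\frac14$, the first inequality alone yields $\|m\|_{1/4}\le C\phi^{1/d}+o(1)$. This improves the last two assumptions in \eqref{b2}.

\subsection{Stability of the sheet}

Call two balls \emph{close} if $|y_k-y_l|\le c\eps$, with $c$ small. Close balls both belong to the sheet. For any two balls,
\begin{equation}\label{b9}
\big|\av{U^-+w^L-u}_k-\av{U^-+w^L-u}_l\big|\le\big(C\phi^{1/d}+o(1)\big)|y_k-y_l| .
\end{equation}
For close balls this is \eqref{b7}. Otherwise, join the two balls by a chain of adjacent lattice balls and use \eqref{b3} and \eqref{b4}. The bound for $\mathcal V_{ij}$ holds equally when $i'$ is a sheet ball next to $i$.

Next, split the sheet into the part within distance $C|y_k-y_l|$ of $h_k$ and the rest. This gives
\begin{equation}\label{b10}
\big|\av{w^S}_k-\av{w^S}_l\big|\le Cr\log\big(2+|y_k-y_l|/r\big).
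\end{equation}
Unless the balls are close, the right side is at most $C\phi^{1/d}|\log\phi|\,|y_k-y_l|$.

For close balls, we compare with a reference sheet centred at the points $h_k^0$. Its polarizations $\tau_k^0$ solve the first equation in \eqref{p3} for the sheet alone, with $\D U$ replaced on $B_k$ by the constant $\D u(t,h_k^0)$. By \eqref{b7} and the choice of $L$,
\[
\max_k\|\tau_k-\tau_k^0\|\le C(\mathcal D+\phi)+o(1).
\]
The splitting used for \eqref{b10} then shows that $\av{w^S}_k-\av{w^S}_l$ differs from its reference value by at most $(C(\mathcal D+\phi)+o(1))|y_k-y_l|$.

The reference value is $o(r)$, uniformly in $t$ and in close pairs. To see this, take any sequence $\eps\to0$ and rescale by $r$ around $h_k^0$. As $\eps/r$ is fixed, the pair stays at a bounded distance. Along a subsequence, the sheet converges to a lattice in a hyperplane, and the $\tau^0$ converge to a bounded solution of the limit system with constant ambient strain. The tails of all sums involved are uniformly small. The limit system is a contraction, so its solution is the same on all balls. The difference of the two velocities is then a telescoping sum over a lattice of rank at most $d-1$, and it vanishes.

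Combining these estimates with \eqref{b8}, we obtain for all pairs
\[
|\dot q_k-\dot q_l|\le\big(C\mathcal D+C\phi^{1/d}|\log\phi|+o(1)\big)|y_k-y_l| .
\]
Thus $\mathcal D\le C\phi^{1/d}|\log\phi|+o(1)<\mathcal D_0$, and \eqref{b2} holds on all of $[0,1]$. The velocity bounds in Proposition \ref{P2} follow from the same estimates. The distance bounds follow from \eqref{b1} for the sheet. All other distances are at least $c\eps$, which exceeds $\max\{4,\Lambda\}r$ for small $\phi$. Proposition \ref{P2} is proved. \qed

\section{Failure of the limit: Proof of Theorems \ref{T1} and \ref{T2}}\label{a}

\subsection{Formation of the layer}

The velocity depends linearly on the force. We may therefore evaluate the motion of Proposition \ref{P2} at the time $\int_t^1\alpha_1$ and multiply its velocity by $-\alpha_1(t)$. The result solves \eqref{i1} on $[0,1]$ with $U$ given by \eqref{w2}. From now on $u$ denotes this velocity. The initial configuration satisfies \eqref{w3}, and $r\ge c_\Lambda N^{-1/d}$ because $\phi$ depends only on $\Lambda$. At $t=1$ the configuration is $(y_n)$, which is symmetric.

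\subsection{Continuation}

For $t\ge1$ the force is symmetric. We use a penalization in the spirit of \cite{SST}. Replace rigidity by the viscosity $1+j\,1_{\bigcup B_n}$, and keep the law $\dot h_n=\av u_n$. The right side of this ODE is bounded and continuous, and it respects the symmetry. Peano's theorem gives a global symmetric solution.

As $j\to\infty$, along a subsequence, the centres converge locally uniformly and the velocities converge weakly-$*$ in $L^\infty_tW^{1,2}_x$. The energy bound makes the limit rigid in the balls. A test function admissible at some time remains admissible at nearby times for large $j$, so \eqref{w1} holds in the limit. Finally, two overlapping balls would share the same rigid motion, and their distance would be constant. Hence no overlap can develop.

\subsection{The layer obstructs the flow}

Consider any symmetric weak solution for $t\ge1$. A ball centred on $\Sigma$ stays centred on $\Sigma$, since otherwise it would overlap its mirror image. The sections of these balls with $\Sigma$ are disjoint and move rigidly within $\Sigma$. Their union $S(t)$ thus has measure at least $c_0$. It follows that $\int_{S(t)}\sin^2x_1\ge c_1$, where $c_1>0$ depends only on $d$.

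For $t\ge2$ we have $U\cdot\e_1=-\sin x_1$ on $\Sigma$. Therefore
\[
\frac{d}{dt}\int_{S(t)}\cos x_1=-\int_{S(t)}u_1\sin x_1\ge c_1-|\Sigma|^{1/2}\|u-U\|_{L^2(\Sigma)} .
\]
Integrate in time and use the trace inequality $\|v\|_{L^2(\Sigma)}^2\lesssim\|v\|_{L^2}\|v\|_{W^{1,2}}$. The energy inequality gives $\int_1^T\|u\|_{W^{1,2}}^2\lesssim T$, so
\[
c_1(T-2)-2|\Sigma|\lesssim T^{3/4}\Big(\int_1^T\|u-U\|_{L^2}^2\,dt\Big)^{1/4}.
\]
All constants here are independent of $\Lambda$ and $N$. This is \eqref{w4}, and Theorem \ref{T1} is proved. \qed

\subsection{Inertia}

On $[0,1]$, set $F_N=f+\partial_tu+u\cdot\nabla u$. Then $u$ solves the system with inertia, and it vanishes near $t=0$ and $t=1$. With $w=u-U=W\tau$, we have
\[
F_N-F_0=\partial_tw+u\cdot\nabla w+w\cdot\nabla U .
\]
Proposition \ref{P2} gives $\|w\|_{W^{1,2}}\lesssim\|\tau\|_{L^2}\le C\phi^{1/2}$, with $C=C(M)$. Also $\|u\|_\infty\le C$. This follows from the kernel bounds away from the balls, and from regularity for the Stokes problem outside a single ball near them.

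To estimate $\partial_tw$, choose a field $v$ with $\|v\|_{W^{1,\infty}}\le C$ and $v=\dot h_n$ on $B(h_n,3r/2)$. This is possible by Proposition \ref{P2}. The field $\tau'=(\partial_t+v\cdot\nabla)\tau$ is the polarization built from the derivatives $\dot\tau_n\in H$. Differentiating the constraint $\D w=-\D U$, we get in the balls
\[
\D W\tau'=-(\partial_t+v\cdot\nabla)\D U-\big(v\cdot\nabla\,\D W\tau-\D W(v\cdot\nabla\tau)\big).
\]
By Calder\'on's commutator theorem \cite{Ca}, the last bracket is bounded in $L^2$ by a multiple of $\|\nabla v\|_\infty\|\tau\|_{L^2}$. Hence \eqref{p2} gives $\|\tau'\|_{L^2}\le C\phi^{1/2}$. Since $\partial_tw=W\tau'-\sum_i\partial_iW(v_i\tau)$, we conclude that
\[
\|F_N-F_0\|_{L^2}\le C\phi^{1/2}.
\]
This is at most $1/\Lambda$ for small $\phi$.

For $t\ge1$, the mean of $u$ remains zero, and the energy inequality again gives $\int_1^T\|u\|_{W^{1,2}}^2\lesssim T$. The preceding subsection used only this bound, symmetry, rigidity and the absence of overlaps. It therefore applies, after adjusting $c$ and $T_0$. Theorem \ref{T2} is proved. \qed

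\section{Concluding remarks}\label{z}

\subsection{Number of balls}

The construction uses about $\phi^{-2}$ scales, so $Nr^d\log N$ is very large, in agreement with \eqref{i2}. We have not quantified the ratio between consecutive scales, and we do not identify the critical growth of $N$. The constant $c_\Lambda$ tends to zero as $\Lambda\to\infty$. Thus the first condition in \eqref{i2} holds in our examples up to a factor that decays as slowly as we please, but not with a fixed constant.

\subsection{Initial data}

The initial positions are specially designed, and the result says nothing against the dilute limit for random clouds. It shows that a proof of that limit, without a bound on $N$, must use more information than the volume fraction and the ratio $r/d_{\min}(0)$.

\subsection{Inertia and other viscous stresses}

Time reversal is the reason why the force in Theorem \ref{T2} depends on $N$. We do not know whether it can be kept fixed. That theorem concerns all symmetric continuations, and we have not constructed them here; for weak solutions in a class with reflection symmetry see \cite[Section 3]{BFRZ}. For $d=2$, the Newtonian stress belongs to the class studied in \cite{FRZ2}. Whether the same mechanism operates for the nonlinear stresses in that class remains open.

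\end{document}
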